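\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Cyclic difference families with block size four\\ relative to an arbitrary set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a subset $H$ of $\Z_v$, a $(\Z_v,H,4,1)$ difference family is a set of $4$-subsets of $\Z_v$ whose list of differences is $\Z_v\setminus H$. Zhao et al.\ determined when such a family exists if $H$ is a subgroup of order $2$, $3$ or $6$. We prove that, for large $v$, the obvious necessary conditions are sufficient for every set $H$ with $|H|\leq v/5$, whether or not it is a subgroup. The bound $v/5$ has no error term, and it is best possible whenever $3$ or $5$ divides $v$. In particular, for large $gh$ and $g\geq2$, a cyclic $(gh,h,4,1)$ difference family exists if and only if $g\geq5$ and $gh\equiv h\pmod{12}$. We also obtain completion theorems for $1$-rotational Steiner systems and optical orthogonal codes.
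\end{abstract}

\section{Introduction}

Lists of differences are always multisets. A subset $H$ of the cyclic group $\Z_v$ is \emph{symmetric} if $H=-H$.

Let $H\subseteq\Z_v$. A \emph{$(\Z_v,H,k,1)$ difference family} (DF) is a set $\F$ of $k$-subsets of $\Z_v$, its \emph{base blocks}, for which the list
$$\Delta\F=\{x-y: x,y\in F,\ x\neq y,\ F\in\F\}$$
equals $\Z_v\setminus H$. It is also known as a cyclic difference packing with leave $H$. If $v=gh$ with $g\geq2$ and $H$ is the subgroup of order $h$, it is a \emph{cyclic relative difference family}, or $(gh,h,k,1)$-CDF. A $4$-set has twelve differences, which come in opposite pairs. This gives the following conditions.

\begin{Lemma}\label{lem:nec}
If a $(\Z_v,H,4,1)$-DF exists, then $H$ is symmetric, $H$ contains every $x$ with $2x=0$, and $|H|\equiv v\pmod{12}$.
\end{Lemma}

We call $H$ \emph{admissible} if it has these three properties.

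Most earlier work concerns subgroups. For $k=3$ the spectrum of CDFs was determined by Wang and Chang \cite{wc}, extending work of Peltesohn \cite{pel}. For $k=4$, Zhang, Feng and Wang \cite{zfw} settled $h\in\{1,4\}$. Zhao et al.\ \cite{source} settled $h\in\{2,3,6\}$ and showed that $g\geq5$ is necessary for every $h$. Recently Zhang, Zhou and Chang \cite{zzc} added six more values of $h$.

\begin{Theorem}[\cite{zfw,zzc,source}]\label{thm:known}
Let $h\in\{1,2,3,4,6,8,12,16,18,24,36\}$. A $(gh,h,4,1)$-CDF exists exactly when $g\geq5$, $gh\equiv h\pmod{12}$ and $(g,h)$ is none of $(25,1)$, $(9,3)$, $(7,4)$, $(5,6)$, $(5,12)$.
\end{Theorem}

Each of these values of $h$ required its own computer search. The same method gives families for several explicit sets $H$ of bounded size that are not subgroups \cite{zzc2}. For a subgroup, the condition $g\geq5$ says that $|H|\leq v/5$. Our main result is that, for large $v$, this inequality suffices for every admissible set.

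\begin{Theorem}\label{thm:main}
There is a constant $v_0$ such that the following hold for all $v\geq v_0$.
\begin{enumerate}
\item[$(1)$] Let $H\subseteq\Z_v$ and $|H|\leq v/5$. A $(\Z_v,H,4,1)$-DF exists if and only if $H$ is admissible.
\item[$(2)$] Suppose that $3$ or $5$ divides $v$. For every $h\equiv v\pmod{12}$ with $v/5<h\leq v/3$, there is an admissible set $H$ of size $h$ for which no $(\Z_v,H,4,1)$-DF exists.
\end{enumerate}
\end{Theorem}

We obtain no explicit value of $v_0$, so the small orders in Theorem \ref{thm:known} are not recovered.

The translates of the base blocks in part (1) decompose a circulant graph of degree at least $4v/5$ into copies of $K_4$. For general graphs, the analogue of Nash-Williams' conjecture predicted the same constant $4/5$, but it was disproved by Delcourt, Henderson, Lesgourgues and Postle \cite{dhlp}, even for fractional decompositions. The closest results for groups that we know of concern complete mappings between dense subsets \cite{dense,mp}.

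Section \ref{sec:exist} proves Theorem \ref{thm:main}. Its main new step is a sharp fractional result together with its stability version (Lemma \ref{lem:weights}). Section \ref{sec:app} contains applications, and Section \ref{sec:end} lists what remains open.

\section{Existence of $(\Z_v,H,4,1)$ difference families}\label{sec:exist}

Write $G=\Z_v$, $\mu(A)=|A|/v$ and $\int_Af=v^{-1}\sum_{x\in A}f(x)$. We call $\mu(A)$ the \emph{density} of $A$. A set $T\subseteq G$ is \emph{$\eps$-extremal} if $\mu(T\cap qG)\geq1/5-\eps$ for some $q\in\{3,5\}$ dividing $v$.

\subsection{The fractional problem}

For a nonempty symmetric set $T$, an element $a$ and a character $\chi$ of $G$, put
$$\omega(a)=\mu(T\cap(T+a)),\qquad \lambda(\chi)=\frac1{|T|}\sum_{z\in T}\chi(z)\in[-1,1].$$
Parseval's identity gives $\sum_\chi\lambda(\chi)^2=1/\mu(T)$.

\begin{Lemma}\label{lem:fourier}
Consider a sequence of symmetric sets $T\subseteq\Z_v$, where $v$ may vary, with $\mu(T)\to1/5$. After passing to a subsequence, there are constants $q\leq5$ and $c>0$ such that $q\mid v$, the subgroup $K=qG$ satisfies $\mu(T\setminus K)\to0$, and $\lambda(\chi)\leq1-c$ for every $\chi$ that is nontrivial on $K$.
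\end{Lemma}

\begin{proof}
Take the largest $q$ such that $q\mid v$ and $\mu(T\setminus qG)\to0$ along some subsequence, and pass to that subsequence. Clearly $1\leq q\leq5$. Suppose that along a further subsequence there are characters $\chi$, nontrivial on $K$, with $\lambda(\chi)\to1$. Then $|\chi(z)-1|\leq1/100$ on all of $T$ except a set of density $o(1)$. If $\chi$ has order $\ell$, this inequality holds on a set of density at most $1/\ell+1/100$. So eventually $\ell\leq5$, and then the inequality forces $\chi(z)=1$. The subgroup $K\cap\ker\chi$ now contradicts the choice of $q$.
\end{proof}

Let $S\subseteq G\setminus\{0\}$ be symmetric. Two points are \emph{adjacent} if their difference lies in $S$. A \emph{triangle} of $S$ consists of three mutually adjacent points, and a \emph{clique} of four. Given $w:S\to[0,\infty)$ with $w(-x)=w(x)$, the \emph{weight} of a triangle or clique is the sum of $w(x-y)$ over its edges $xy$. Different edges may have the same difference. We call $w$ a \emph{cover} of $S$ if every clique has weight at least $1$.

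\begin{Lemma}\label{lem:weights}
Let $T=G\setminus S$ and $\tau=\mu(T)$.
\begin{enumerate}
\item[$(1)$] If $\tau\leq1/5$, then every cover has mean at least $1/6$ on $S$.
\item[$(2)$] For every $\eps>0$ there is $\delta>0$ such that the same holds whenever $\tau\leq1/5+\delta$ and $T$ is not $\eps$-extremal.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assume $\tau\leq1/4$, and let $w$ be a cover with $I:=\int_Sw<(1-\tau)/6$. Its minimum $m$ is less than $1/6$. Replacing $w$ by $\min\{1,(w-m)/(1-6m)\}$, we may assume that $\min w=0$ and $w\leq1$. Let $t$ be the least weight of a triangle, and let $t'=\min\{t,1/2\}$. We derive two inequalities.

\emph{An inequality for edges.} Fix $a\in S$. Let $N=S\cap(S+a)$, so that $\mu(N)=1-2\tau+\omega(a)$. For $x\in N$ put $u(x)=w(x)+w(x-a)$; then $u(x)\geq t'-w(a)$. As $N$ is invariant under $x\mapsto a-x$,
$$\int_Nu=2I-2E(a),\qquad\text{where }E(a)=\int_{S\cap(T+a)}w.$$
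Let $P=\{x\in N:x+a\in S\}$. Then $P+a\subseteq N$ and $\mu(N\setminus P)\leq\tau$. For $x\in P$, the clique $\{0,a,x,x+a\}$ gives $u(x)+u(x+a)\geq1-2w(a)$. Therefore
\begin{align*}
2\int_Nu&\geq\mu(P)(1-2w(a))+2\mu(N\setminus P)(t'-w(a))\\
&\geq\mu(N)-2w(a)-\tau(1-2t').
\end{align*}
Since $I<(1-\tau)/6$, this yields
\begin{equation}\label{eq:edge}
\omega(a)+4E(a)<2w(a)+\frac{5\tau-1}3-2\tau\Big(t'-\frac13\Big).
\end{equation}

\emph{An inequality for triangles.} Fix a triangle $\{x_1,x_2,x_3\}$ of weight $t+\psi$. Let $p_j$ be the density of the set of points adjacent to exactly $j$ of its vertices. Counting non-adjacencies gives
$$p_2=3\tau-2p_1-3p_0,\qquad p_3=1-3\tau+p_1+2p_0.$$
Let $s(y)$ be the total weight of the edges from $y$ to the triangle, so that $\int_Gs=3I$. If $y$ is adjacent to all three vertices, then $s(y)\geq1-t-\psi$. If $y$ is adjacent only to $x_i$ and $x_j$, then $\{x_i,x_j,y\}$ has weight $t+\xi(y)$ with $\xi(y)\geq0$, and $s(y)=t+\xi(y)-w(x_i-x_j)$. For each edge $x_ix_j$ these points have density at most $\tau$. Let $\Xi$ be the integral of $\xi$ over all points with exactly two neighbours in the triangle. Then
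\begin{align*}
3I&\geq p_3(1-t-\psi)+p_2t+\Xi-\tau(t+\psi)\\
&\geq1-3\tau+(5\tau-1)t+p_1(1-3t)+p_0(2-5t)+\Xi-2\psi.
\end{align*}
Hence
\begin{equation}\label{eq:triangle}
\Xi+p_1(1-3t)+p_0(2-5t)<2\psi+(5\tau-1)\Big(\frac12-t\Big).
\end{equation}

(1) If $\tau\leq1/5$, then \eqref{eq:edge} with $w(a)=0$ gives $t<1/3$. This contradicts \eqref{eq:triangle} with $\psi=0$.

(2) Suppose the assertion fails for some $\eps$. By (1), there is a sequence of counterexamples with $\tau\to1/5$. Pass to a subsequence on which $t\to t_0$ and Lemma \ref{lem:fourier} applies. Since $T$ is not $\eps$-extremal, $q\in\{1,2,4\}$. By \eqref{eq:edge}, $t_0\leq1/3$. Define $f:G\to[0,1]$ as follows.
\begin{itemize}
\item If $t_0=1/3$, let $f=w$ on $S$ and $f=1$ on $T$.
\item If $t_0<1/3$, fix an edge $x_1x_2$ of a triangle of weight $t$. Let $f(y)=\min\{1,\psi\}$ if $\{x_1,x_2,y\}$ is a triangle of weight $t+\psi$, and let $f(y)=1$ if it is not a triangle.
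\end{itemize}
In both cases $f(y_0)=0$ for some $y_0$, and $f=1$ on a set of density at least $\tau$.

Put $Af(y)=|T|^{-1}\sum_{z\in T}f(y+z)$. Suppose $f(y)<1$. In the first case $\tau Af(y)=\omega(y)+E(y)$. In the second case $\tau Af(y)\leq\Xi+p_1+p_0$, where these quantities refer to $\{x_1,x_2,y\}$. So \eqref{eq:edge} or \eqref{eq:triangle} gives a constant $C\geq1$ such that $Af\leq Cf+o(1)$ uniformly on $G$; the bound is trivial where $f=1$. It follows that $A^if(y_0)=o(1)$ for each fixed $i$. Write $f=\sum_\chi\hat f(\chi)\chi$. For fixed $j$,
$$o(1)=A\Big(\frac{1+A}2\Big)^jf(y_0)=\sum_\chi\lambda(\chi)\Big(\frac{1+\lambda(\chi)}2\Big)^j\hat f(\chi)\chi(y_0).$$
The $q$ characters trivial on $K$ contribute the mean of $f$ on $y_0+K$, up to $o(1)$. By Cauchy--Schwarz and Parseval, the others contribute at most $(1-c/2)^j\tau^{-1/2}$ in absolute value. As $j$ is arbitrary,
\begin{equation}\label{eq:coset}
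\text{the mean of $f$ on $y_0+K$ is $o(1)$.}
\end{equation}
This rules out $q=1$.

Thus $q\in\{2,4\}$. All but $o(v)$ odd elements lie in $S$, and the even elements of $S$ have density $3/10+o(1)$. For the rest of the proof we omit terms that are $o(1)$. Extend $w$ by zero to $G$, and let $\beta$ be its mean on the odd elements. Let $a$ be an even element of $S$ whose weight $e=w(a)$ is least. Averaging over the cliques $\{0,a,x,x+a\}$ with $x$ odd gives $2e+4\beta\geq1$. Hence
$$I\geq\frac\beta2+\frac{3e}{10}\geq\frac3{20}-\frac\beta{10}.$$
The even points $x$ adjacent to both $0$ and $a$ have density at least $1/10$. For each of them, averaging over the cliques $\{0,a,x,y\}$ with $y$ odd gives $(w(x)-e)+(w(x-a)-e)\geq1-3e-3\beta$. Hence also
$$I\geq\frac\beta2+\frac{3e}{10}+\frac{1-3e-3\beta}{20}\geq\frac18+\frac\beta{20}.$$
Since $I\leq2/15$, the two bounds force $\beta=1/6$, and then $e\geq1/6$. By symmetry, $w$ has mean $\beta$ on each odd coset of $K$. So $w$ has mean at least $1/6$ on every coset of $K$ that lies almost entirely in $S$.

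If $t_0=1/3$, this contradicts \eqref{eq:coset}. If $t_0<1/3$, then by \eqref{eq:coset} the cosets $y_0-x_1+K$ and $y_0-x_2+K$ lie almost entirely in $S$, and the means of $w$ on them add up to at most $t_0$. This is again a contradiction.
\end{proof}

\subsection{From covers to difference families}

The following three results are known. The first is the removal lemma for $K_4$.

\begin{Lemma}\label{lem:tools}
\begin{enumerate}
\item[$(1)$] {\rm\cite{efr}} For every $\kappa>0$ there is $\delta>0$ such that every graph with $n$ vertices and at most $\delta n^4$ copies of $K_4$ can be made $K_4$-free by deleting at most $\kappa n^2$ edges.
\item[$(2)$] {\rm\cite{kahn}} For every $\kappa>0$ there is $\delta>0$ with the following property. Give the edges of a $6$-uniform hypergraph nonnegative weights with sum $W$. If the edges through any vertex have total weight at most $1$, and those through any two vertices have total weight at most $\delta$, then there is a matching with at least $(1-\kappa)W$ edges.
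\item[$(3)$] {\rm\cite[Lemma 10.7]{mont}} For all large $m$ there is a bipartite graph of maximum degree at most $100$, with parts $U$ and $Y\cup Z$, where $|U|=3m$, $|Y|=|Z|=2m$ and $Y\cap Z=\emptyset$, that has a perfect matching between $U$ and $Y\cup Z'$ for every $m$-subset $Z'$ of $Z$.
\end{enumerate}
\end{Lemma}

From now on $S$ is symmetric and contains no $x$ with $2x=0$. We regard its symmetric subsets as sets of \emph{pairs} $\{d,-d\}$. A \emph{block} is a clique with twelve distinct differences, and we identify it with its six pairs. Only $O(v^3)$ cliques fail to be blocks. For given $d\in S$, only $O(v)$ cliques $\{0,d,x,y\}$ fail to be blocks.

Suppose that $S$ is partitioned into one or two symmetric \emph{classes} $S_i$, and that positive integers $n_i$ with $\sum n_i=6$ are given. A clique is \emph{balanced} if, for each $i$, exactly $n_i$ of its edges have their difference in $S_i$. A set of pairs is \emph{balanced} if, for some integer $j$, it has $n_ij$ pairs in each $S_i$. It is \emph{decomposable} if it is a disjoint union of balanced blocks. A \emph{balanced cover} is defined like a cover, except that only balanced cliques must have weight at least $1$. With one class, balanced covers are just covers.

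The next lemma is an analogue of the Haxell--R\"odl theorem \cite{hr}. We apply the removal lemma in the manner of Kr\'al', Serra and Vena \cite{ksv}.

\begin{Lemma}\label{lem:near}
Let $\eta>0$ and let $v$ be large in terms of $\eta$. Suppose that $\int_{S'}w\geq\alpha$ for every symmetric $S'\subseteq S$ with $\mu(S\setminus S')\leq\eta$ and every balanced cover $w$ of $S'$. Then $S$ contains at least $(\alpha-\eta)v/2$ disjoint balanced blocks.
\end{Lemma}

\begin{proof}
The constant cover shows that $\alpha\leq1/6$. Consider the hypergraph whose vertices are the pairs of $S$ and whose edges are the balanced blocks. Two vertices lie in $O(v)$ edges. Let $M$ be a large constant depending on $\eta$. By Lemma \ref{lem:tools}(2), it suffices to find edge weights in $[0,M/v^2]$ with sum at least $(\alpha-\eta/2)v/2$ and with total at most $1$ at each vertex.

Suppose there are none. Linear programming duality gives numbers $y_d\in[0,1]$ and $z_B\geq0$ such that
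$$z_B+\sum_{d\in B}y_d\geq1\ \text{ for every edge }B,\qquad\sum_dy_d+\frac M{v^2}\sum_Bz_B<\Big(\alpha-\frac\eta2\Big)\frac v2.$$
Put $\theta=\eta/4$ and $w(d)=\theta(\lceil y_d/\theta\rceil+1)$. Then $\int_Sw<\alpha$. Call a balanced clique \emph{light} if its $w$-weight is less than $1$. A light block $B$ has $z_B>\theta$, and each edge of the hypergraph comes from $O(v)$ cliques. So there are $O(v^4/(\theta M)+v^3)$ light cliques.

Colour each element of $S$ by its class and its value of $w$. Let $L$ be the number of assignments of colours to the edges of $K_4$ that describe a light clique; $L$ is bounded in terms of $\eta$. For each such assignment form a $4$-partite graph on four copies of $G$, joining $x$ in part $i$ to $y$ in part $j$ if $y-x$ has the colour assigned to $ij$. Copies of $K_4$ in this graph are light cliques. If $M$ and $v$ are large, Lemma \ref{lem:tools}(1) destroys them all by deleting at most $\eta v^2/(12L)$ edges.

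Remove $\pm d$ from $S$ whenever, between two parts of one of these graphs, at least $v/6$ of the $v$ edges with difference $d$ were deleted. The remaining set $S'$ has $\mu(S\setminus S')\leq\eta$. If $S'$ had a light clique, its $v$ translates would be edge-disjoint copies of $K_4$ in one graph, so one of its six differences would have been removed. Thus $w$ is a balanced cover of $S'$ with $\int_{S'}w<\alpha$, a contradiction.
\end{proof}

A \emph{switcher} for two distinct pairs $d,d'$ is a set $W$ of other pairs of $S$ such that $W\cup\{d\}$ and $W\cup\{d'\}$ are both decomposable. The proof of the next lemma follows the absorbing schemes of Lo and Markstr\"om \cite{lm} and of Nenadov and Pehova \cite{np}.

\begin{Lemma}\label{lem:absorb}
Let $0<\gamma<1/100$ and let $v$ be large in terms of $\gamma$. Suppose that $S$ is balanced, that each class has density at least $1/10$, and that the following hold for every symmetric set $D$ with $\mu(D)\leq\gamma$.
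\begin{enumerate}
\item[{\rm(P1)}] Every pair of $S$ lies in a balanced block whose other five pairs avoid $D$.
\item[{\rm(P2)}] Any two pairs in the same class have a switcher that avoids $D$ and has at most $50$ pairs.
\item[{\rm(P3)}] Every balanced cover $w$ of $S\setminus D$ satisfies $\sum n_i\bar w_i\geq1$, where $\bar w_i$ is the mean of $w$ on $S_i\setminus D$.
\end{enumerate}
Then $S$ is decomposable.
\end{Lemma}

\begin{proof}
Put $\rho=10^{-7}\gamma$ and $m=\lceil\rho v\rceil$. By (P1), each pair $d$ lies in at least $\gamma v/20$ balanced blocks that meet only in $d$. Select each pair of $S$ independently with probability $\rho$. By Chernoff's bound there is an outcome $X$ with at most $m$ pairs such that, for every $d$, at least $\rho^5\gamma v/40$ of these blocks have their other five pairs in $X$. Enlarge $X$ so that it has exactly $n_im$ pairs in each $S_i$.

In the following construction, every new pair is chosen to be different from all earlier ones. At most $10^6m$ pairs are used in total, so (P1) and (P2) always apply.

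Choose $m$ balanced blocks, called \emph{spare}. Let $Z_i$ consist of the $2n_im$ pairs of $S_i$ that lie in $X$ or in a spare block. For each $i$, take the graph of Lemma \ref{lem:tools}(3) with parameter $n_im$ and parts $U_i$ and $Y_i\cup Z_i$. Represent the vertices of $Y_i$ by new pairs of $S_i$. Represent each vertex of $U_i$ by five new pairs that form a balanced set when a pair of $S_i$ is added. Each edge $e$ of these graphs now determines a balanced set $B_e=\{d_1,\dots,d_6\}$.

For each $e$, choose a new balanced block $\{z_1,\dots,z_6\}$ with $z_j$ in the class of $d_j$, and a new switcher $W_j$ for $z_j,d_j$. Let $A_e$ be the union of this block and the six switchers. The sets $W_j\cup\{z_j\}$ show that $A_e$ is decomposable. The block and the sets $W_j\cup\{d_j\}$ show that $A_e\cup B_e$ is decomposable. Let $A$ consist of $X$ and all the pairs chosen after it, so $\mu(A)\leq\gamma/2$.

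Put $\eta=\rho^5\gamma/2000$. We claim that $A\cup R$ is decomposable for every balanced set $R\subseteq S\setminus A$ of at most $6\eta v$ pairs. Cover the pairs of $R$ greedily by disjoint balanced blocks, each with five pairs in $X$. This is possible because $30\eta<\rho^5\gamma/40$. The part of $X$ that is used is balanced, say with $n_i\ell$ pairs in $S_i$, where $\ell\leq m$. Use also $m-\ell$ spare blocks. Exactly $n_im$ pairs of each $Z_i$ remain, so Lemma \ref{lem:tools}(3) gives perfect matchings on the remaining vertices of the bipartite graphs. Decompose $A_e\cup B_e$ if $e$ is a matching edge, and $A_e$ otherwise. This proves the claim.

Taking $R=\emptyset$ shows that $A$ is balanced, and hence so is $S^\circ=S\setminus A$. Let $S'\subseteq S^\circ$ be symmetric with $\mu(S^\circ\setminus S')\leq\eta$. By (P3), every balanced cover $w$ of $S'$ satisfies
$$\int_{S'}w\geq\sum_i\Big(\frac{n_i\mu(S^\circ)}6-\eta\Big)\bar w_i\geq\frac{\mu(S^\circ)}6-\eta.$$
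By Lemma \ref{lem:near}, disjoint balanced blocks cover all but at most $6\eta v$ pairs of $S^\circ$. The uncovered set $R$ is balanced, and the claim completes the proof.
\end{proof}

All our switchers are built from the following observation.

\begin{Lemma}\label{lem:flip}
Let $r,r'\in S$ with $r'\neq\pm r$, and put
$$W(p)=\pm\{p,\ p-r,\ p-r',\ p-r-r',\ 2p-r-r'\}.$$
For all but $O(1)$ of the elements $p$ with $W(p)\subseteq S$, both $W(p)\cup\{\pm r\}$ and $W(p)\cup\{\pm r'\}$ are blocks. A symmetric set $D$ meets $W(p)$ for at most $6|D|$ values of $p$.
\end{Lemma}

\begin{proof}
With $p'=r+r'-p$, the two lists are the differences of $\{0,p,p',r\}$ and $\{0,p,p',r'\}$. Since $r$, $r'$ and $r\pm r'$ are nonzero, any repeated difference gives one of boundedly many equations $jp=b$ with $j\in\{1,2,3\}$. Each has at most three solutions. The last assertion holds because doubling is at most two-to-one.
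\end{proof}

\subsection{The non-extremal case}

\begin{Lemma}\label{lem:nonext}
For every $\eps>0$ there is $\gamma>0$ such that the following holds for large $v$. Let $H$ be a symmetric set that contains all $x$ with $2x=0$, has density $\tau\leq1/5$, and is not $\eps$-extremal. Then $S=G\setminus H$, with a single class, satisfies {\rm(P1)--(P3)}.
\end{Lemma}

\begin{proof}
Any three points have at least $2v/5$ common neighbours, so (P1) follows by choosing two further points in turn. If $\gamma\leq\eps/2$, then $H\cup D$ is not $(\eps/2)$-extremal. So (P3) follows from Lemma \ref{lem:weights}(2) when $\gamma$ is small. It remains to prove (P2).

Define $\omega$ and $\lambda$ with $T=H$. We claim that for some $\sigma=\sigma(\eps)>0$ the set
$$\Omega=\{z\in S:5\tau-\omega(z)\leq1-2\sigma\}$$
has density at least $\sigma$. Otherwise there is a sequence of counterexamples with $\sigma\to0$. Along it, $\tau\to1/5$ and $\int_S\omega=o(1)$. Now $\omega=\tau^2\sum_\chi\lambda(\chi)^2\chi$, so
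$$\int_S\omega=\tau^2-\int_H\omega=\tau^3\sum_\chi\lambda(\chi)^2(1-\lambda(\chi)).$$
Apply Lemma \ref{lem:fourier}. The sum of $\lambda(\chi)^2$ over the characters nontrivial on $K$ must be $o(1)$. Thus $1/\tau=q+o(1)$ and $q=5$. So $H$ is eventually $\eps$-extremal, and this contradiction proves the claim.

Call $r,r'\in S$ with $r'\neq\pm r$ \emph{linked} if $W(p)\subseteq S$ for at least $\sigma v$ values of $p$. Take $\gamma$ much smaller than $\sigma$. By Lemma \ref{lem:flip}, linked elements have a switcher of five pairs that avoids $D$ and any bounded number of further pairs. Switchers can be composed. If $W$ is a switcher for $d,z$ and $W'$ is one for $z,d'$, and $W$, $W'$, $\{d,z,d'\}$ are disjoint, then $W\cup W'\cup\{z\}$ is a switcher for $d,d'$.

The elements $p$ with $W(p)\not\subseteq S$ have density at most
\begin{equation}\label{eq:bad}
4\tau-\omega(r')+b,\qquad\text{where }b=\mu(\{p:2p-r-r'\in H\}).
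\end{equation}
If $v$ is odd, then $b=\tau$. If $v$ is even, let $\tau_0$ and $\tau_1$ be the densities of the even and the odd part of $H$. Then $b=2\tau_j$, where $j$ is the parity of $r+r'$. There are three cases.

\emph{Case 1: $v$ is odd or $|\tau_0-\tau_1|\leq\sigma$.} Here $b\leq\tau+\sigma$. By \eqref{eq:bad}, each $z\in\Omega$ is linked to every element of $S\setminus\{\pm z\}$. Compose two switchers through a suitable $z\in\Omega\setminus D$.

\emph{Case 2: $\tau_1<\tau_0-\sigma$.} Then $2\tau_1<\tau-\sigma$, so elements of opposite parity are linked. For two elements of equal parity, compose through an element of the other parity.

\emph{Case 3: $\tau_0<\tau_1-\sigma$.} Now elements of equal parity are linked. Let $d$ be an odd pair and $d'$ an even pair. We can build cliques whose points have parities $(0,1,0,1)$ or $(1,0,0,0)$ by choosing the points in this order. At each step $H$ excludes density at most $2\tau$ from the required parity class, which leaves at least $v/10$ choices. So there are disjoint blocks $\{z_0,\dots,z_5\}$ and $\{z'_0,\dots,z'_5\}$ avoiding $D$, $d$ and $d'$, with four and three odd pairs respectively. Label them so that $z_0$ is odd, $z'_0$ is even, and $z_i,z'_i$ have equal parity for $1\leq i\leq5$. These last ten pairs, together with a new switcher for each $z_i,z'_i$, form a switcher for $z_0,z'_0$. Composing it with switchers for $d,z_0$ and for $z'_0,d'$ gives a switcher for $d,d'$ with $47$ pairs.
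\end{proof}

\subsection{The extremal cases}

\begin{Lemma}\label{lem:ext}
There is $\eps>0$ such that, for large $v$, a $(\Z_v,H,4,1)$-DF exists for every admissible $\eps$-extremal set $H$ with $|H|\leq v/5$.
\end{Lemma}

\begin{proof}
Let $K=qG$ have index $q\in\{3,5\}$ and satisfy $\mu(H\cap K)\geq1/5-\eps$. Then $\mu(H\setminus K)\leq\eps$. Put $S=G\setminus H$. All implied constants below are absolute, and $\eps$ is small. We first remove $O(\eps v)$ blocks to make $S$ balanced.

\emph{Suppose $q=3$.} Put $S_1=S\cap K$, $S_2=S\setminus K$ and $(n_1,n_2)=(1,5)$. Then $\mu(S_1)\geq2/15$. The integer
$$j=\frac{|S_1|}2-\frac{|S|}{12}=\frac{v-6|H\cap K|+|H|}{12}$$
satisfies $0\leq j\leq\eps v/2$, because $|H|\leq v/5$. Greedily remove $j$ disjoint blocks $\{0,s,x,x+s'\}$ with $s,s'\in S_1$, $s'\neq\pm s$ and $x\in1+K$. At each step only $O(\eps v)$ values of $x$ are excluded. Each block has two pairs in $S_1$ and four in $S_2$, so what remains is balanced.

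\emph{Suppose $q=5$.} For $i=0,1,2$, let $S_i$ consist of the elements of $S$ congruent to $\pm i$ modulo $5$, and let $s_i=|S_i|/2$. Put $(n_1,n_2)=(3,3)$. We have $s_0\leq\eps v/2$. Since $|H|\leq|K|$, the set $H\setminus K$ has at most $s_0$ pairs, and so $|s_1-s_2|\leq s_0$. Also $s_0+s_1+s_2$ is even. Greedily cover each pair $\pm d$ of $S_0$ by a block $\{0,d,x,y\}$ with $x\equiv1$ and $y\equiv2$ or $3\pmod5$, keeping the blocks disjoint. If $y\equiv2$, the block has three pairs in $S_1$ and two in $S_2$; if $y\equiv3$, these numbers are exchanged. Make the first choice exactly $(s_0+s_1-s_2)/2$ times. What remains is balanced, with classes in $S_1$ and $S_2$.

In both cases, write $S,S_1,S_2$ for the remaining sets. Each class has density at least $1/10$, and $S$ contains all but $O(\eps v)$ elements of $G\setminus K$. We check the conditions of Lemma \ref{lem:absorb} with $\gamma=\eps$. Let $D$ be symmetric with $\mu(D)\leq\eps$.

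Given $d\in S$, choose a random quadruple $(0,d,x,y)$ as follows. The two random choices are uniform and independent.
\begin{itemize}
\item If $q=5$, choose $x\in2d+K$ and $y\in3d+K$.
\item If $q=3$ and $d\in K$, choose $x\in1+K$ and $y\in2+K$.
\item If $q=3$ and $d\notin K$, choose $x\in2d+K$ and $y-x\in S_1\setminus D$.
\end{itemize}
Each of the five differences other than $d$ is uniform on $S_1\setminus D$ or on a nonzero coset of $K$. So with probability $1-O(\eps)\geq5/6$ they all lie in $S\setminus D$, and then the quadruple is a balanced clique. The probability of obtaining a clique that is not a block is $O(1/v)$. This proves (P1).

Next let $w$ be a balanced cover of $S\setminus D$. Let $c_i$ be its minimum on $S_i\setminus D$, and put $f=w-c_i$ there. Every balanced clique has $f$-weight at least $c=1-\sum n_ic_i$. To prove (P3) we must show that $\sum n_i\bar f_i\geq c$, and we may assume $c>0$. Choose $d\in S_i\setminus D$ with $f(d)=0$, and take the expected $f$-weight of the random quadruple, with $f=0$ outside $S\setminus D$. Since $f$ is symmetric, a random difference belonging to the $j$th class contributes at most $\bar f_j$. Thus
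$$\sum_jn_j\bar f_j-\bar f_i\geq\frac56c\qquad(i=1,2).$$
Multiplying by $n_i/6$ and summing over $i$ gives $\sum n_j\bar f_j\geq c$, as required.

Finally, take two pairs $\pm r,\pm r'$ in one class, with signs chosen so that $r\equiv r'\pmod q$. In Lemma \ref{lem:flip}, let $p$ range over $3r+K$ if $q=5$, over $1+K$ if $q=3$ and $r\in K$, and over $S_1$ if $q=3$ and $r\notin K$. The five forms that define $W(p)$ then have residues
$$(3r,2r,2r,r,4r),\qquad(1,1,1,1,2),\qquad(0,-r,-r,r,r)$$
modulo $q$, respectively. There are at least $v/10$ choices of $p$, and all but $O(\eps v)$ of them give $W(p)\subseteq S\setminus D$. The residues show that the two resulting blocks are balanced. This proves (P2), and Lemma \ref{lem:absorb} completes the family.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
(1) Necessity is Lemma \ref{lem:nec}. For sufficiency, take $\eps$ from Lemma \ref{lem:ext}, which deals with $\eps$-extremal sets. For any other admissible $H$, the set $G\setminus H$ is balanced as a single class, and Lemmas \ref{lem:nonext} and \ref{lem:absorb} decompose it into blocks.

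(2) If $3\mid v$, choose an admissible set $H\subseteq3G$ of size $h$. Two points of every block are congruent modulo $3$, so at least one sixth of the differences of any family lie in $3G$. A DF would therefore give $v/3-h\geq(v-h)/6$, that is, $h\leq v/5$.

If $5\mid v$, let $H$ consist of $5G$ and $(h-v/5)/2$ pairs congruent to $\pm1$ modulo $5$. The points of a block have four distinct residues modulo $5$. So it has six differences congruent to $\pm1$ and six congruent to $\pm2$. But $G\setminus H$ has fewer elements of the first kind than of the second.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Cyclic group divisible designs}

A \emph{$4$-GDD of type $h^g$} has $gh$ points, divided into $g$ groups of size $h$, and blocks of size four. Two points of different groups lie in exactly one block, and two points of one group lie in none. It is \emph{strictly cyclic} if $\Z_{gh}$ acts on it regularly on the points and with trivial stabilizers on the blocks. Such a design is equivalent to a $(gh,h,4,1)$-CDF \cite[Section 3.1]{source}.

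\begin{Theorem}
Let $g\geq2$ and $gh\geq v_0$. A $(gh,h,4,1)$-CDF, and hence a strictly cyclic $4$-GDD of type $h^g$, exists if and only if $g\geq5$ and $gh\equiv h\pmod{12}$. In that case, any $s\leq h(g-5)/60$ base blocks whose differences are distinct and avoid $g\Z_{gh}$ belong to such a CDF.
\end{Theorem}

\begin{proof}
Necessity is proved in \cite{source}. For the rest, apply Theorem \ref{thm:main} to the union of $g\Z_{gh}$ and the given differences. This set is admissible and has size $h+12s\leq gh/5$.
\end{proof}

Thus only finitely many of the possible exceptions in \cite[Theorem 2.1]{source} can be genuine.

\subsection{1-rotational Steiner systems}

A Steiner system S$(2,4,v)$ is a $4$-GDD of type $1^v$. It is \emph{$1$-rotational} if its point set is $\Z_{v-1}\cup\{\infty\}$ and it is invariant under the translations of $\Z_{v-1}$. A $(v-1,3,4,1)$-CDF gives such a system: take the translates of the base blocks, and adjoin $\infty$ to each coset of the subgroup of order $3$. The case $h=3$ of the previous theorem therefore gives the following.

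\begin{Theorem}
Let $v>v_0$ and $v\equiv4\pmod{12}$. Take at most $(v-16)/60$ four-element subsets of $\Z_{v-1}$ whose differences are distinct and avoid the subgroup of order $3$. Then they are blocks of a $1$-rotational {\rm S}$(2,4,v)$.
\end{Theorem}

\subsection{Optimal optical orthogonal codes}

A \emph{$(v,4,1)$ optical orthogonal code} (OOC) is a set of $4$-subsets of $\Z_v$, its \emph{codewords}, with no repeated difference. It is \emph{J-optimal} if it has $\lfloor(v-1)/12\rfloor$ codewords. Such codes exist for all $v\neq25$ \cite{zcf}. For large $v$, about one fifth of the codewords can be prescribed.

\begin{Theorem}
For large $v$, every $(v,4,1)$-OOC with at most $v/60-1$ codewords is contained in a J-optimal one. If $3\mid v$, the bound cannot be replaced by $v/60+2$.
\end{Theorem}

\begin{proof}
Let the code have $s$ codewords, and put $b=\lfloor(v-1)/12\rfloor$. Add $v-12b\leq12$ elements to its differences to form an admissible set $H$. Then $|H|\leq v/5$, and Theorem \ref{thm:main} supplies the other $b-s$ codewords.

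If $3\mid v$, take $s=\lfloor v/60\rfloor+2$ codewords from a J-optimal code in the subgroup $3\Z_v$. Each further codeword has at least two differences in this subgroup. A J-optimal extension would give $12s+2(b-s)\leq v/3-1$, and so $s\leq v/60+1/10$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Theorem \ref{thm:main} shows that, for large $v$, the shape of an admissible set $H$ is irrelevant as long as $|H|\leq v/5$. The proof uses the removal lemma and gives no usable bound on $v_0$. It remains open whether the five pairs in Theorem \ref{thm:known} are the only exceptions for subgroups.

If $\gcd(v,15)=1$, no set is extremal. Conditions (P1)--(P3) survive, with $\gamma/2$ in place of $\gamma$, when a symmetric set of density at most $\gamma/2$ is deleted from $S$. So for these large $v$, Lemmas \ref{lem:absorb} and \ref{lem:nonext} allow $|H|\leq(1/5+c)v$ with an absolute constant $c>0$. We do not know the best constant when $v$ is prime.

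For block size $k$ one might expect the bound $v/(k+1)$, but this fails at $k=6$, for a reason of the kind found for graphs in \cite{dhlp}. Among six points of $\Z_v$ with $4\mid v$, at least two of the fifteen pairs are congruent modulo $4$. Hence a $(\Z_v,H,6,1)$-DF with $H\subseteq4\Z_v$ needs $|H|\leq7v/52<v/7$. We do not know the sharp bound for any $k\geq5$.

\begin{thebibliography}{99}
\bibitem{dense} A dense Hall--Paige conjecture, preprint, arXiv:2612.44549.
\bibitem{dhlp} M. Delcourt, C. Henderson, T. Lesgourgues and L. Postle, Beyond Nash-Williams: counterexamples to clique decomposition thresholds for all cliques larger than triangles, preprint, 2025.
\bibitem{efr} P. Erd\H{o}s, P. Frankl and V. R\"odl, The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent, Graphs Combin. 2 (1986), 113--121.
\bibitem{hr} P. E. Haxell and V. R\"odl, Integer and fractional packings in dense graphs, Combinatorica 21 (2001), 13--38.
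\bibitem{kahn} J. Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, Random Structures Algorithms 8 (1996), 149--157.
\bibitem{ksv} D. Kr\'al', O. Serra and L. Vena, A combinatorial proof of the removal lemma for groups, J. Combin. Theory Ser. A 116 (2009), 971--978.
\bibitem{lm} A. Lo and K. Markstr\"om, $F$-factors in hypergraphs via absorption, Graphs Combin. 31 (2015), 679--712.
\bibitem{mont} R. Montgomery, Spanning trees in random graphs, Adv. Math. 356 (2019), 106793.
\bibitem{mp} A. M\"uyesser and A. Pokrovskiy, A random Hall--Paige conjecture, arXiv:2204.09666.
\bibitem{np} R. Nenadov and Y. Pehova, On a Ramsey--Tur\'an variant of the Hajnal--Szemer\'edi theorem, SIAM J. Discrete Math. 34 (2020), 1001--1010.
\bibitem{pel} R. Peltesohn, Eine L\"osung der beiden Heffterschen Differenzenprobleme, Compositio Math. 6 (1939), 251--257.
\bibitem{wc} X. Wang and Y. Chang, The spectrum of $(gv,g,3,\lambda)$-DF in $Z_{gv}$, Sci. China Ser. A 52 (2009), 1004--1016.
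\bibitem{zfw} M. Zhang, T. Feng and X. Wang, The existence of cyclic $(v,4,1)$-designs, Des. Codes Cryptogr. 90 (2022), 1611--1628.
\bibitem{zzc} Z. Zhang, J. Zhou and Y. Chang, Further results on cyclic relative difference families with block size four, arXiv:2612.24483.
\bibitem{zzc2} Z. Zhang, J. Zhou and Y. Chang, The existence of perfect difference matrices with four rows, arXiv:2612.41784.
\bibitem{zcf} C. Zhao, Y. Chang and T. Feng, The existence of optimal $(v,4,1)$ optical orthogonal codes achieving the Johnson bound, IEEE Trans. Inform. Theory 70 (2024).
\bibitem{source} C. Zhao, B. Zhao, Y. Chang, T. Feng, X. Wang and M. Zhang, Cyclic relative difference families with block size four and their applications, arXiv:2306.11997.
\end{thebibliography}

\end{document}
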